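\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\er}{\mathbb R}
\newcommand{\So}{{\mathbb S^1}}
\newcommand{\pat}{\partial_t}
\newcommand{\pax}{\partial_x}
\newcommand{\pah}{\partial_h}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\PV}{P.V.}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}

\title[Critical Keller--Segel via an exact steady state]{Critical Keller--Segel on $\mathbb S^1$.\\ Large-time smoothness via an exact steady state}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B65, 35B51, 35R11, 35Q92, 92C17}
\keywords{parabolic-elliptic Keller--Segel, critical Burgers equation, global regularity, comparison principle}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Burczak and Granero-Belinch\'on that the parabolic-elliptic Keller--Segel system on $\mathbb S^1$ with diffusion $(-\Delta)^{1/2}$ has a unique global smooth solution for every $L^2$ datum. The proof rests on the observation that $\frac2\pi\arsinh x$ is an exact, unbounded steady state of the critical Burgers equation. The odd part of a periodic solution about any point stays below a dilate of this steady state, by one application of the maximum principle, and this bounds the gradient. No modulus of continuity has to be constructed, and no intermediate H\"older estimate is needed.
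\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda=(-\Delta)^{1/2}$ and $\chi>0$. We consider the critical parabolic-elliptic Keller--Segel system
\begin{equation}\label{ks:u}
\pat u=-\Lambda u-\chi\,\pax(u\,\pax v)\quad\text{in }(0,T)\times\So,\qquad u(0)=u_0,
\end{equation}
in which $v$ is determined by
\begin{equation}\label{ks:v}
-\pax^2v=u-m,\qquad \int_\So v\,dx=0,
\end{equation}
and $m$ is the mean value of $u_0$. Burczak and Granero-Belinch\'on \cite{BG} proved that its solutions never blow up. They noticed that a primitive of $u-m$, multiplied by $e^{-\chi mt}$, solves the modified Burgers equation
\begin{equation}\label{bur}
\pat Z=-\Lambda Z+f(t)\,Z\,\pax Z\quad\text{in }(0,T)\times\So,\qquad Z(0)=Z_0,
\end{equation}
with $f(t)=\chi e^{\chi mt}$. They then bounded $\pax Z$ by constructing a family of piecewise defined moduli of continuity.

We keep their reduction and replace the construction by the identity
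\begin{equation}\label{identity}
\Lambda S=\frac2\pi\,S\,S',\qquad S(x)=\arsinh x .
\end{equation}
It is useful because the odd part $\frac12\big(Z(x+h)-Z(x-h)\big)$, as a function of $h$, solves \eqref{bur} again, up to a transport term in $x$. It can therefore be compared with the steady states given by \eqref{identity}. These are unbounded, so every smooth periodic datum lies below one of them. They have finite slope at the origin, so the comparison bounds $\pax Z$.

\subsection{Outline of the paper}
The results are stated in Section \ref{sec:main}, and earlier work is discussed in Section \ref{sec:mot}. Section \ref{sec:pre} contains the definitions and the routine short-time theory, with proofs. In Section \ref{sec:ks} we deduce Theorem \ref{th:ks} from Theorem \ref{th:bur}. The new argument is in Section \ref{sec:bur}, where Theorem \ref{th:bur} is proved. Section \ref{sec:conc} interprets the proof and draws from it a bound that is uniform in time.

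\section{Main results}\label{sec:main}

The following is the main theorem of \cite{BG}. Solutions are defined in Section \ref{sec:weak}.

\begin{theo}[Regularity of critical Keller--Segel]\label{th:ks}
Let $0<T<\infty$, $s\ge0$ and $u_0\in H^s(\So)$. Then \eqref{ks:u}--\eqref{ks:v} has exactly one weak solution $(u,v)$, and
\[
u\in C([0,T];H^s(\So))\cap C^\infty((0,T)\times\So),\qquad
v\in C([0,T];H^{s+2}(\So))\cap C^\infty((0,T)\times\So).
\]
\end{theo}

Neither the size nor the sign of $u_0$ is restricted. For the Burgers equation we prove the version that Theorem \ref{th:ks} requires.

\begin{theo}[Regularity of critical modified Burgers]\label{th:bur}
Let $f\in C^\infty([0,\infty))$ and $r\ge1$, and let $Z_0\in H^r(\So)$ have zero mean. Then \eqref{bur} has a solution
\[
Z\in C([0,\infty);H^r(\So))\cap C^\infty((0,\infty)\times\So).
\]
Any solution on an interval $[0,T)$ with the same datum coincides with $Z$ there.
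\end{theo}

The proofs quote no result about these equations. They use only Sobolev embeddings, interpolation, Gronwall's lemma and the Arzel\`a--Ascoli theorem.

\section{Motivation}\label{sec:mot}

\subsection{Applicational interest}
In \eqref{ks:u}--\eqref{ks:v}, $u$ is the density of cells that move towards a chemical of concentration $v$, which they emit themselves. Fractional diffusion models cells that disperse by L\'evy flights, and blowup would mean that they collapse into a point aggregate. See \cite{Esc,BC,BG} for the biological background.

\subsection{Results on the $1$d Keller--Segel system}
On the line, with $\Lambda^\alpha$ in place of $\Lambda$, Escudero \cite{Esc} obtained global solutions for $\alpha>1$. Bournaveas \& Calvez \cite{BC} obtained blowup for $\alpha<1$ and global solutions for small data when $\alpha\le1$. On numerical grounds they conjectured blowup for large data when $\alpha=1$. Small masses on the circle were treated by Ascasibar, Granero-Belinch\'on \& Moreno \cite{AGM}, and \cite{BG} disproved the periodic version of the conjecture.

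\subsection{Results on critical Burgers and related equations}
The known proofs of regularity for \eqref{bur} mostly parallel those for the critical surface quasi-geostrophic (SQG) equation.

Closest to ours is the method of moduli of continuity of Kiselev, Nazarov \& Volberg \cite{KNV}. It was applied to Burgers by Kiselev, Nazarov \& Shterenberg \cite{KNS} and adapted to \eqref{bur} in \cite{BG}. There the modulus is glued from two pieces, and it is given infinite curvature at $0$ so that it cannot first be violated on the diagonal. Two dissipation integrals are then estimated in two ranges, and the parameters are tuned to match.

A second approach first proves H\"older continuity and then upgrades it. The H\"older bound may come from De Giorgi's method (Caffarelli \& Vasseur \cite{CaV}, Chan \& Czubak \cite{CC}) or from the estimates of Silvestre \cite{Sil}. A shorter route is that of Constantin, Tarfulea \& Vicol \cite{CTV}, based on the nonlinear lower bounds of Constantin \& Vicol \cite{CoV} and recently streamlined for SQG by Caselli \cite{Cas}. It needs an $L^\infty$ bound, nonlinear lower bounds for the dissipation, one maximum principle for a H\"older quotient with a small exponent, and another for the gradient.

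The proof below needs the identity \eqref{identity} and a single maximum principle. It has no case distinction, no analysis on the diagonal, and no H\"older step.

\subsection{Sources of the argument}
Controlling the gradient by a barrier for two-point differences, and reflecting the kernel to do so, is the idea of \cite{KNV,KNS}. We treat the increment as a function of $(x,h)$ and take a joint maximum, as in \cite{CTV}. The principle that odd one-dimensional solutions serve as moduli of continuity is due, for local equations, to Andrews \& Clutterbuck \cite{ACl}, who built on Kruzhkov's doubling of variables. Andrews \& Chen \cite{ACh} developed it for nonlocal heat equations. Comparing cumulative masses with steady states is familiar for radial Keller--Segel solutions in dimensions $d\ge2$; see Biler, Karch, Lauren\c{c}ot \& Nadzieja \cite{BKLN} and Biler, Karch \& Zienkiewicz \cite{BKZ}.

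Formula \eqref{identity} amounts to the Hilbert transform of $(1+x^2)^{-1/2}$, which is classical. Our contribution is to read it as a steady state and to use that steady state as the barrier. We have not found this in the literature.

\section{Preliminaries}\label{sec:pre}

If the period is $2\pi\lambda$, the functions $\lambda u(\lambda x,\lambda t)$ and $\lambda^{-1}v(\lambda x,\lambda t)$ solve the same system with period $2\pi$ and mean $\lambda m$. Likewise $Z(\lambda x,\lambda t)$ solves \eqref{bur} with coefficient $f(\lambda t)$. So we take $\So=\er/2\pi\mathbb Z$, and we regard functions on $\So$ as periodic functions on $\er$. For $Z$ of zero mean we write $|Z|_\rho^2=\sum_{k\ne0}|k|^{2\rho}|\hat Z_k|^2$, where $\hat Z_k$ are the Fourier coefficients. The supremum norm is $|\cdot|_\infty$.

\subsection{Half-laplacian}
On $\So$, $\Lambda$ is the Fourier multiplier $|k|$. For $\phi\in C^2(\er)$ of at most logarithmic growth we put
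\begin{equation}\label{Lambda}
\Lambda\phi(x)=\frac1\pi\PV\int_\er\frac{\phi(x)-\phi(y)}{(x-y)^2}\,dy .
\end{equation}
The two definitions agree on smooth periodic functions, since $\int_\er(1-\cos kz)z^{-2}dz=\pi|k|$. By \eqref{Lambda}, $\Lambda$ commutes with translations and reflections, and $\Lambda[\phi(B\,\cdot)]=B(\Lambda\phi)(B\,\cdot)$ for $B>0$.

\subsection{Weak solutions}\label{sec:weak}

\begin{mydef}\label{def:ks}
A pair $u\in C([0,T);L^2)$, $v\in C([0,T);H^2)$ is a \emph{weak solution} of \eqref{ks:u}--\eqref{ks:v} if \eqref{ks:v} holds and, for all $\varphi\in C_c^\infty([0,T)\times\So)$,
\begin{equation}\label{weak}
\int_0^T\!\!\int_\So\big(-u\,\pat\varphi+u\,\Lambda\varphi-\chi u\,\pax v\,\pax\varphi\big)\,dx\,dt=\int_\So u_0\,\varphi(x,0)\,dx .
\end{equation}
\end{mydef}

\begin{mydef}\label{def:bur}
A \emph{solution} of \eqref{bur} on a time interval $I$ is a zero-mean function $Z\in C(I;H^1)\cap C^1(I;L^2)$ that satisfies the equation in $L^2$.
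\end{mydef}

\subsection{Auxiliary results}
The next two lemmas are standard. Their proofs follow \cite[Section 2]{KNS}, where $f\equiv1$. We include them so that nothing has to be taken on trust.

\begin{lem}[Uniqueness]\label{lem:uniq}
Two solutions of \eqref{bur} with the same datum coincide.
\end{lem}

\begin{proof}
Let $Y$ be their difference and $Q$ their sum, so that $\pat Y+\Lambda Y=\frac f2\pax(QY)$. Test with $Y$ and use $H^{1/4}\subset L^4$. On a compact time interval, where $f$ and $|Q|_1$ are bounded, this gives
\[
\frac12\frac d{dt}|Y|_0^2+|Y|_{1/2}^2=\frac f{8\pi}\int_\So Y^2\,\pax Q\,dx\le C|Y|_{1/4}^2\le C|Y|_0|Y|_{1/2}\le|Y|_{1/2}^2+C^2|Y|_0^2 .
\]
By Gronwall's lemma, $Y=0$.
\end{proof}

\begin{lem}[Short-time existence]\label{lem:loc}
Let $f$ be smooth with $|f|\le\Gamma$ on $[0,1]$. Let $Z_0\in H^r$, $r\ge1$, have zero mean and $|Z_0|_1\le R$. Then \eqref{bur} has a solution in $C([0,\tau];H^r)\cap C^\infty((0,\tau]\times\So)$, where $\tau\in(0,1]$ depends only on $\Gamma$ and $R$.
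\end{lem}

\begin{proof}
Let $P_N$ project onto the frequencies $0<|k|\le N$. Let $Y=Z^N$ solve the ordinary differential equation $\pat Y=-\Lambda Y+fP_N(Y\pax Y)$ with $Y(0)=P_NZ_0$. For $\rho\ge1$ put $p(k)=k|k|^{2\rho}$. Testing with $\Lambda^{2\rho}Y$ and symmetrizing, we get
\[
\frac12\frac d{dt}|Y|_\rho^2+|Y|_{\rho+1/2}^2=-\frac{if}6\sum_{a+b+c=0}\big(p(a)+p(b)+p(c)\big)\hat Y_a\hat Y_b\hat Y_c .
\]
By symmetry it suffices to bound the terms with $0<|a|\le|b|\le|c|$. For these, $|c|\le2|b|$ and $p(b)=-p(c+a)$. The mean value theorem then gives $|p(a)+p(b)+p(c)|\le C_\rho|a||b|^\rho|c|^\rho$. Each $c$ occurs with at most $2|c|$ values of $a$, so by the Cauchy--Schwarz inequality the right-hand side is at most
\[
C_\rho\Gamma\Big(\sum_{a,b}|a|^2|\hat Y_a|^2\,|b|^{2\rho}|\hat Y_b|^2\Big)^{1/2}\Big(\sum_c2|c|^{2\rho+1}|\hat Y_c|^2\Big)^{1/2}
=\sqrt2\,C_\rho\Gamma\,|Y|_1|Y|_\rho|Y|_{\rho+1/2}.
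\]
By Young's inequality, with a new constant $C_\rho$,
\begin{equation}\label{energy}
\frac d{dt}|Y|_\rho^2+|Y|_{\rho+1/2}^2\le C_\rho\Gamma^2|Y|_1^2\,|Y|_\rho^2 .
\end{equation}

The case $\rho=1$ shows that $Y$ exists and $|Y|_1^2\le2R^2$ on $[0,\tau]$, where $\tau=\min\{1,(2C_1\Gamma^2R^2)^{-1}\}$. On this interval the right-hand side of \eqref{energy} is at most $K_\rho|Y|_\rho^2$, with $K_\rho$ independent of $N$. Hence
\begin{equation}\label{Hr}
|Y(t)|_r^2\le e^{K_rt}|Z_0|_r^2 .
\end{equation}
Put $J_n=\int_0^\tau t^n|Y|_{(n+3)/2}^2\,dt$. The case $\rho=1$ also bounds $J_0$. For $n\ge1$, multiply \eqref{energy} with $\rho=1+n/2$ by $t^n$ and integrate. This shows that $J_n$ and $\sup_t t^n|Y(t)|_\rho^2$ are both at most $(n+K_\rho)J_{n-1}$. By induction, $Z^N$ is bounded in $C([\varepsilon,\tau];H^\rho)$ for all $\rho$ and all $\varepsilon>0$.

Since $Z^N$ is bounded in $C([0,\tau];H^1)$, the derivative $\pat Z^N$ is bounded in $C([0,\tau];L^2)$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,\tau];L^2)$ to some $Z$ with $Z(0)=Z_0$. By interpolation it also converges in every $C([\varepsilon,\tau];H^\rho)$. Thus $Z$ solves \eqref{bur} for $t>0$ and is smooth there, the time derivatives being given by the equation.

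The bound \eqref{Hr} passes to $Z$. So, as $t\to0$, we have $Z(t)\rightharpoonup Z_0$ in $H^r$ and $\limsup|Z(t)|_r\le|Z_0|_r$. Hence $Z\in C([0,\tau];H^r)$, and the equation gives $Z\in C^1([0,\tau];L^2)$.
\end{proof}

\section{Proof of Theorem \ref{th:ks}}\label{sec:ks}

Here we assume Theorem \ref{th:bur} and carry out the reduction of \cite{BG}.

\subsection{The equation for the primitive}
The formulas
\begin{equation}\label{uW}
u=m+\pax W,\qquad \pax v=-W,\qquad \int_\So v\,dx=0
\end{equation}
define a bijection between the zero-mean functions $W\in C([0,T);H^1)$ and the pairs $(u,v)$ in $C([0,T);L^2\times H^2)$ that satisfy \eqref{ks:v}. Let $W_0\in H^{s+1}$ be the zero-mean primitive of $u_0-m$. Put $F=-\Lambda W+\chi W(\pax W+m)$, which belongs to $C([0,T);L^2)$. After an integration by parts, \eqref{weak} reads
\[
\int_0^T\!\!\int_\So(W\,\pat\psi+F\psi)\,dx\,dt+\int_\So W_0\,\psi(x,0)\,dx=0,\qquad\psi=\pax\varphi .
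\]
Here $\psi$ ranges over all test functions of zero mean in $x$. As $W$, $F$ and $W_0$ have zero mean, this is equivalent to $W(t)=W_0+\int_0^tF$. Therefore $(u,v)$ is a weak solution if and only if $W\in C^1([0,T);L^2)$ and
\begin{equation}\label{W}
\pat W=-\Lambda W+\chi W\pax W+\chi mW,\qquad W(0)=W_0 .
\end{equation}

\subsection{Existence, regularity and uniqueness}
Write $W=e^{\chi mt}Z$. Then \eqref{W} becomes \eqref{bur} with $f(t)=\chi e^{\chi mt}$ and $Z_0=W_0$. So weak solutions $(u,v)$ correspond one-to-one to solutions $Z$ on $[0,T)$. By Theorem \ref{th:bur} with $r=s+1$, there is exactly one such $Z$. It lies in $C([0,T];H^{s+1})$ and is smooth for $t>0$. The regularity of $u$ and $v$ now follows from \eqref{uW}. \qed

\section{Proof of Theorem \ref{th:bur}}\label{sec:bur}

\subsection{An exact steady state}
For $\Gamma,B>0$ let
\[
\Phi(h)=\frac2{\pi\Gamma}\arsinh(Bh),\qquad h\in\er .
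\]
This function is smooth, odd, increasing and unbounded, and it is concave on $[0,\infty)$.

\begin{lem}\label{lem:steady}
We have $\Lambda\Phi=\Gamma\Phi\Phi'$ on $\er$. Moreover, $0<\Gamma\Phi'(h)<\dfrac2{\pi h}$ for $h>0$.
\end{lem}

\begin{proof}
The inequalities hold because $\Gamma\Phi'(h)=\frac2\pi(B^{-2}+h^2)^{-1/2}$. The equation follows from \eqref{identity} by scaling. To prove \eqref{identity}, integrate by parts in \eqref{Lambda} and substitute $x=\sinh b$, $y=\sinh\theta$:
\[
\pi\Lambda S(x)=\PV\int_\er\frac{S'(y)}{x-y}\,dy=\PV\int_\er\frac{d\theta}{\sinh b-\sinh\theta}.
\]
The addition formulas give
\[
\frac{\cosh b}{\sinh b-\sinh\theta}=\frac12\tanh\frac{b+\theta}2+\frac12\coth\frac{b-\theta}2=\frac d{d\theta}\log\left|\frac{\cosh\frac{b+\theta}2}{\sinh\frac{b-\theta}2}\right| .
\]
The logarithm tends to $\pm b$ as $\theta\to\pm\infty$, and its contributions from the two sides of $\theta=b$ cancel in the principal value. Hence $\pi\Lambda S(x)=2b/\cosh b=2S(x)S'(x)$.
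\end{proof}

\subsection{The odd part of a solution}
Let $Z$ be a smooth solution of \eqref{bur}. Write $Z_\pm=Z(x\pm h,t)$ and
\[
D(x,h,t)=\tfrac12(Z_+-Z_-),\qquad E(x,h,t)=\tfrac12(Z_++Z_-).
\]
Let $\Lambda_h$ denote $\Lambda$ acting in the variable $h$. Then $\Lambda_hZ_\pm=(\Lambda Z)(x\pm h,t)$. Also $Z_+^2-Z_-^2=4DE$ and $\pax E=\pah D$. Subtracting the equations for $Z_+$ and $Z_-$, we obtain
\begin{equation}\label{D}
\pat D=-\Lambda_hD+f\,\pax(DE)=-\Lambda_hD+f\,D\,\pah D+f\,E\,\pax D .
\end{equation}

\subsection{Comparison}

\begin{lem}\label{lem:comp}
Let $Z$ be a smooth solution of \eqref{bur} for $t\in[t_0,t_1]$, and let $|f|\le\Gamma$ on this interval. If the inequality
\begin{equation}\label{below}
D(x,h,t)\le\Phi(h)\qquad\text{for all }x\in\So,\ h\ge0
\end{equation}
holds at $t=t_0$, then it holds for all $t\in[t_0,t_1]$.
\end{lem}

\begin{proof}
Suppose that $g=D-\Phi$ is positive somewhere in $\So\times[0,\infty)\times[t_0,t_1]$. Since $D$ is bounded and $\Phi(h)\to\infty$, the function $g$ attains a positive maximum over this set, at some point $(x,h,t)$. Here $t>t_0$ by assumption, and $h>0$ because $g$ is odd in $h$. At this point, therefore,
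\[
\pat D\ge0,\qquad\pax D=0,\qquad\pah D=\Phi'>0,\qquad D>\Phi>0 .
\]
Freeze $x$ and $t$. For $k>0$ we have $g(-k)=-g(k)$, $g(k)\le g(h)$ and $|h-k|\le h+k$. Hence \eqref{Lambda} gives
\[
\Lambda_hg(h)=\frac1\pi\int_0^\infty\left(\frac{g(h)-g(k)}{(h-k)^2}+\frac{g(h)+g(k)}{(h+k)^2}\right)dk
\ge\frac1\pi\int_0^\infty\frac{2g(h)}{(h+k)^2}\,dk=\frac{2g(h)}{\pi h}.
\]
Using \eqref{D} and Lemma \ref{lem:steady}, we find at the maximum point
\begin{equation}\label{contra}
0\le\pat D\le-\Lambda_hg-\Lambda\Phi+\Gamma D\Phi'=-\Lambda_hg+\Gamma\Phi'g\le\Big(\Gamma\Phi'-\frac2{\pi h}\Big)g<0 .
\end{equation}
This is a contradiction.
\end{proof}

\subsection{The gradient bound}\label{sec:grad}
In the setting of Lemma \ref{lem:comp}, take $M,P>0$ with $|Z(t_0)|_\infty\le M$ and $|\pax Z(t_0)|_\infty\le P$. Then $D(x,h,t_0)\le\min\{Ph,M\}$ for $h\ge0$. Choose $B$ so large that $\Phi(M/P)\ge M$. As $\Phi$ is concave and increasing on $[0,\infty)$ with $\Phi(0)=0$, it follows that $\Phi(h)\ge\min\{Ph,M\}$ there. So \eqref{below} holds at $t_0$, and hence on $[t_0,t_1]$.

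Dividing \eqref{below} by $h$ and letting $h\to0$ gives $\pax Z\le\Phi'(0)$. The same argument applies to $-Z$, which solves \eqref{bur} with $-f$ in place of $f$. The least admissible $B$ is $\frac PM\sinh\kappa$, where $\kappa=\frac\pi2\Gamma M$. With this choice,
\begin{equation}\label{grad}
|\pax Z(t)|_\infty\le\Phi'(0)=P\,\frac{\sinh\kappa}\kappa\qquad\text{for }t\in[t_0,t_1].
\end{equation}

\subsection{Conclusion of the proof of Theorem \ref{th:bur}}
Uniqueness is Lemma \ref{lem:uniq}. Together with Lemma \ref{lem:loc}, it yields a solution $Z\in C([0,T_*);H^r)\cap C^\infty((0,T_*)\times\So)$ with $T_*>0$ maximal.

Suppose that $T_*<\infty$, and let $\Gamma>0$ bound $|f|$ on $[0,T_*+1]$. Apply \eqref{grad} with $t_0=T_*/2$ and $t_1\uparrow T_*$. It gives a number $R$ such that $|Z(t)|_1\le|\pax Z(t)|_\infty\le R$ on $[t_0,T_*)$. Let $\tau=\tau(\Gamma,R)$ be as in Lemma \ref{lem:loc}, and restart the equation at a time $t'\in[t_0,T_*)$ with $t'+\tau>T_*$. The new solution is smooth on $(t',t'+\tau]$, and by Lemma \ref{lem:uniq} it agrees with $Z$ on $[t',T_*)$. This contradicts the maximality of $T_*$. \qed

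\section{Concluding remarks}\label{sec:conc}

\subsection{Why there is no critical mass}
Differentiating the equation in Lemma \ref{lem:steady} with $\Gamma=\chi$ shows that the densities
\[
U_\delta(x)=\frac2{\pi\chi}\,\frac1{\sqrt{\delta^2+x^2}},\qquad\delta=B^{-1}>0,
\]
are steady states of the critical Keller--Segel system on the line, with $\pax v=-\int_0^xU_\delta$. They play the role of the concentrating steady states of the classical planar system. Those have mass $8\pi/\chi$, so they can only dominate data whose mass is at most this threshold. The mass of $U_\delta$ is infinite, and no threshold appears.

\subsection{Large times}
The bound on $u$ obtained in \cite{BG} grows double exponentially in $t$ when $m>0$, and so does \eqref{grad}. Applying the same barrier directly to $W$ removes this growth. This is not needed for Theorem \ref{th:ks}.

\begin{prop}
The global solution of \eqref{ks:u}--\eqref{ks:v} satisfies $\sup_{t\ge t_0}|u(t)|_\infty<\infty$ for each $t_0>0$.
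\end{prop}

\begin{proof}
Let $\beta(u)=\sqrt{u^2+\varepsilon^2}$. By convexity and \eqref{Lambda}, $\beta'(u)\Lambda u\ge\Lambda\beta(u)$. Hence, for $t>0$,
\[
\frac d{dt}\int_\So\beta(u)\,dx\le\chi\int_\So\big(u\beta'(u)-\beta(u)\big)\pax W\,dx\le\chi\varepsilon\int_\So|\pax W|\,dx .
\]
Letting $\varepsilon\to0$ shows that $\int_\So|u|\,dx$ does not increase. By \eqref{uW}, there is an $M$ with $|W|\le M$ for all $t\ge t_0$.

Now repeat the proof of Lemma \ref{lem:comp} for $\pm W$, with $f=\pm\chi$ and $\Gamma=2\chi$. Take $B\ge\pi\chi|m|\cosh(\pi\chi M)$ so large that \eqref{below} holds at $t_0$. By \eqref{W}, the right-hand side of \eqref{D} gains the term $\chi mD$. At a positive maximum of $g$ we have $0<\Phi<D\le M$, so
\[
\Phi'=\frac B{\pi\chi\cosh(\pi\chi\Phi)}\ge|m|,\qquad\text{and hence}\qquad\pm\chi D\Phi'+\chi mD\le\Gamma D\Phi' .
\]
Thus \eqref{contra} is unchanged. As in Section \ref{sec:grad}, we conclude that $|u-m|=|\pax W|\le\Phi'(0)$ for all $t\ge t_0$.
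\end{proof}

\subsection{Scope}
Equation \eqref{D} relies on the fact that the velocity in \eqref{bur} is a multiple of $Z$ itself. Unlike the methods of \cite{KNV,CTV,Cas}, the argument therefore does not apply as it stands to SQG. We have also not revisited the small-mass asymptotics proved in \cite{BG}.

\end{document}
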